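\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\gauge}[1]{\lvert #1\rvert_{\cB}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

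\title[Dyadic shifts without decoupling]{Operator-valued dyadic shifts and the $T(1)$ theorem without decoupling or good cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"anninen and Hyt\"onen proved that dyadic shifts with $R$-bounded kernels are bounded on UMD-valued $L^p$ spaces, and that operator-valued Calder\'on--Zygmund operators are averages of such shifts and of paraproducts. We give short proofs of both theorems, with slightly better constants.

For the first, an explicit finite identity expresses a shift through martingale transforms and pointwise multipliers, so that no decoupling is needed. The second follows from one kernel estimate and one weighted average, without good and bad cubes. The first method also bounds the paraproduct, and the operator-valued $T1$ theorem follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

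This paper simplifies the proofs of the two main results of H\"anninen and Hyt\"onen \cite{HH}: the boundedness of operator-valued dyadic shifts and the operator-valued dyadic representation theorem. We also reprove their paraproduct estimate. Only textbook facts are taken for granted.

We begin with the dyadic notation. In a dyadic system $\cD$ on $\R^d$, let $\cD_k$ be the generation of cubes of side length $2^{-k}$, and let $Q_k(x)\in\cD_k$ be the cube that contains $x$. We write
\[
\ave{f}_Q:=\fint_Q f,\qquad P_kf(x):=\ave{f}_{Q_k(x)},\qquad D_k:=P_{k+1}-P_k .
\]
The \emph{paraproduct} with symbol $b$ is $\Pi_bf:=\sum_k D_kb\,P_kf$. The \emph{random dyadic systems} are obtained from the standard one by
\[
\cD^\omega_k:=\cD^0_k+\sum_{l>k}2^{-l}\omega_l,
\]
where the $\omega_l$, $l\in\Z$, are independent and uniform on $\{0,1\}^d$. In the scalar-valued theory, Petermichl \cite{Pet} recovered the Hilbert transform by averaging one shift over random systems. Hyt\"onen \cite{HyA2} recovered all Calder\'on--Zygmund operators from shifts and paraproducts.

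For the operator-valued theory, fix $1<p<\infty$ and a Banach space $E$. Let $\varepsilon_n$ be independent random signs. The \emph{$R$-bound} $\cR(\cT)$ of a set $\cT\subseteq\cL(E)$ is the least $C$ such that
\[
\E\Big|\sum_n\varepsilon_nT_ne_n\Big|^p\le C^p\,\E\Big|\sum_n\varepsilon_ne_n\Big|^p
\]
for all finite sequences $T_n\in\cT$, $e_n\in E$. The \emph{UMD constant} $\beta_p(E)$ is the least $C$ such that $\norm{\sum_n\pm d_n}_p\le C\norm{\sum_nd_n}_p$ for all finite $E$-valued martingale difference sequences and all signs. The space is \emph{UMD} if this constant is finite.

\begin{definition}[Dyadic shift]
For $x,y$ in a common cube of $\cD_k$, let $a_k(x,y)\in\cL(E)$ be a strongly measurable kernel. Assume that the set of all the values $a_k(x,y)$, $k\in\Z$, has a finite $R$-bound $\cR(\{a\})$. The associated \emph{shift} with parameters $i,j\ge0$ is
\[
S^{ji}:=\sum_{k\in\Z}D_{k+j}A_kD_{k+i},\qquad A_kf(x):=\fint_{Q_k(x)}a_k(x,y)f(y)\ud y .
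\]
\end{definition}

Splitting each generation into its cubes gives the form $\sum_KD_K^jA_KD_K^i$ used in \cite{HH}.

\begin{theorem}[Boundedness of shifts]\label{thm:shift}
If $E$ is a UMD space, then
\[
\norm{S^{ji}f}_{p}\le 2\,(\min\{i,j\}+1)\,\cR(\{a\})\,\beta_p(E)^2\,\norm{f}_{p}
\]
for all $f\in L^p(\R^d;E)$.
\end{theorem}

This contains \cite[Theorem 1.2]{HH}, where the numerical factor is $4(\max\{i,j\}+1)$.

Next come the singular integrals. For real step functions $\phi,\psi$, the operator $\ave{\psi,T\phi}\in\cL(E)$ is defined by $e\mapsto\int\psi\,T(\phi e)$.

\begin{definition}[Calder\'on--Zygmund operator]\label{def:CZ}
Let $T$ be a bounded operator on $L^p(\R^d;E)$ such that $Tf(x)=\int\kappa(x,y)f(y)\ud y$ off the support of every bounded, compactly supported $f$. Let $0<\alpha\le1$. We assume that the following four families are $R$-bounded, and denote the sum of their $R$-bounds by $C_T$:
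\begin{align*}
&|x-y|^d\,\kappa(x,y), && x\ne y;\\
&|x-y|^{d+\alpha}|x-x'|^{-\alpha}\big(\kappa(x,y)-\kappa(x',y)\big), && 0<|x-x'|<\tfrac12|x-y|;\\
&|x-y|^{d+\alpha}|y-y'|^{-\alpha}\big(\kappa(x,y)-\kappa(x,y')\big), && 0<|y-y'|<\tfrac12|x-y|;\\
&|Q|^{-1}\ave{1_Q,T1_Q}, && Q\in\textstyle\bigcup_\omega\cD^\omega .
\end{align*}
\end{definition}

These are the Rademacher standard estimates and the Rademacher weak boundedness property of \cite{HH}; see also Remark \ref{rem:wbp}. If $\int\psi=0$, the H\"older conditions show that $\ave{\psi,T1_\Omega}$ and $\ave{1_\Omega,T\psi}$ converge as the cube $\Omega$ expands to $\R^d$. The limits are denoted by $\ave{\psi,T1}$ and $\ave{1,T\psi}$. The functionals $\psi\mapsto\ave{\psi,T1}$ and $\psi\mapsto\ave{1,T\psi}^*$ are what is meant by $T1$ and $T^*1$. They determine $D_k(T1)$ and $D_k(T^*1)$, and hence the paraproducts with these symbols.

\begin{theorem}[Dyadic representation]\label{thm:repr}
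Let $E$ be any Banach space, and let $T$ be as in Definition \ref{def:CZ}. There are a constant $c=c(d,\alpha)$ and shifts $S^{ji}_\omega$ on $\cD^\omega$, with $\cR(\{a\})\le1$, such that
\[
\ave{g,Tf}=\E_\omega\Big(c\,C_T\sum_{i,j\ge0}2^{-\alpha\max\{i,j\}}\ave{g,S^{ji}_\omega f}
+\ave{g,\Pi^\omega_{T1}f}+\ave{\Pi^\omega_{T^*1}g,f}\Big)
\]
for all $f\in C^1_c(\R^d)\otimes E$ and $g\in C^1_c(\R^d)\otimes E^*$.
\end{theorem}

Rescaling the kernels gives \cite[Theorem 1.5]{HH}, which has the larger coefficients $2^{1/\epsilon}2^{-(1-\epsilon)\alpha\max\{i,j\}}$.

Let $\norm{b}_{\BMO_p}:=\sup_Q\ave{|b-\ave{b}_Q|^p}_Q^{1/p}$. The supremum is over $\cD$ in the next theorem, and over all the systems $\cD^\omega$ in the corollary.

\begin{theorem}[Boundedness of paraproducts]\label{thm:para}
Let $E$ be a UMD space, and let $b$ take values in a UMD subspace $\cT\subseteq\cL(E)$. Then
\[
\norm{\Pi_bf}_p\le 6\cdot2^d\,pp'\,\beta_p(E)\,\beta_p(\cT)\,\norm{b}_{\BMO_p}\norm{f}_p .
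\]
\end{theorem}

The boundedness is due to Hyt\"onen \cite{HyTb}. The estimate in \cite[Theorem 1.6]{HH} is the one above with $\beta_p(E)^2$ in place of $\beta_p(E)$.

\begin{corollary}[$T1$ theorem]\label{cor:T1}
Let $E$ be a UMD space, and let $T$ be as in Definition \ref{def:CZ}. Suppose that $T1$ and $T^*1$ are $\BMO_p$ functions with values in UMD subspaces $\cT\subseteq\cL(E)$ and $\cT'\subseteq\cL(E^*)$. Then
\[
\norm{T}_{L^p\to L^p}\lesssim_{d,p,\alpha,\cT,\cT'}\beta_p(E)^2C_T+\beta_p(E)\big(\norm{T1}_{\BMO_p}+\norm{T^*1}_{\BMO_p}\big).
\]
\end{corollary}

The a priori boundedness of $T$ can be dropped here (Remark \ref{rem:apriori}). The exponent $2$ cannot be lowered, even for the Hilbert transform \cite{LvN}.

We close the introduction by comparing the proofs with earlier ones.

\emph{Shifts.} The proof in \cite{HH} passes to the infinite product space $\prod_{K\in\cD}K$ and back, by a decoupling theorem that goes back to McConnell \cite{McC}. On the way, it uses a lemma on independent conditional expectations and a second copy of the product space. The improvement from $\max$ to $\min$, due to Hyt\"onen, Martikainen and Vuorinen \cite{HMV}, also rests on decoupling.

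Our proof stays on $\R^d$ and applies the definition of UMD twice and the definition of the $R$-bound once. Its mechanism is Figiel's \cite{Fi88,Fi90}: passing to the sum and the difference turns an exchange of two Haar functions into a martingale transform. See \cite{HyRev} for a streamlined account. The same splitting, on the product space, proves the decoupling theorem in \cite{HH}. What we add is that a finite family of such exchanges, applied to a whole block of martingale differences, reproduces an arbitrary $A_k$ on average.

\emph{Representation.} The proof in \cite{HH} discards the bad cubes of Nazarov, Treil and Volberg \cite{NTV} and estimates five types of matrix elements. The closest later work is that of Grau de la Herr\'an and Hyt\"onen \cite{GH}, developed in \cite{AMV,HyConv}. There goodness is imposed one scale at a time, and the loss of $\epsilon$ already disappears. The outcome is a series of generalized shifts, which must be decomposed again if ordinary shifts are wanted.

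Like \cite{HyRev,HyConv}, we start from Figiel's telescoping sum \cite{Fi90}, and we use the same independence of coarse and fine scales. We then divide the kernel by the expectation of a single weight, which treats near and far pairs of cubes together. One telescoping identity then produces ordinary shifts.

\emph{Paraproducts.} Moving the symbol inside a conditional expectation is an idea of Bourgain, recorded in \cite{FW}. Averages of martingale transforms of the symbol appear in Blasco and Pott \cite{BP}. The stopping cubes are those of \cite{HH}. Here the identity \eqref{eq:paraid} replaces Stein's inequality and decoupling.

\section{Preliminaries}

\subsection{Martingale transforms}
Let $G_0,\dots,G_m$ be the averaging operators of successively finer partitions of $\R^d$ into sets of finite positive measure. A \emph{martingale transform} is an operator $V=\sum_{n=1}^m\lambda_n(G_n-G_{n-1})$ with $\lambda_n\in[-1,1]$. It satisfies
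\begin{equation}\label{eq:umd}
\norm{Vf}_p\le\beta_p(E)\norm{f}_p .
\end{equation}
Indeed, apply the definition of $\beta_p(E)$ to the martingale $(G_nf)_{n=0}^m$ on each set of the coarsest partition. The sequence $(0,\lambda_1,\dots,\lambda_m)$ is a convex combination of sequences of signs, and $G_m$ is a contraction.

\subsection{Convexity of $R$-bounds}\label{sec:R}
The $R$-bound is subadditive under sums and unions of sets. It is unchanged on passing to the strongly closed convex hull of $\cT\cup-\cT$. This hull contains every strong integral $\int\lambda(s)T(s)\ud s$ with $T(s)\in\cT$, $\lambda$ real and $\int|\lambda|\le1$. See \cite[Chapter 8]{HNVW} for these elementary facts.

\section{Reflections of martingale differences}\label{sec:refl}

Fix an integer $L\ge1$, and put $N:=2^{dL}$ and $\Delta_k:=P_{k+L}-P_k$. In each $K\in\cD_k$, label the $N$ subcubes from $\cD_{k+L}$ as $K_n$, $n\in\Z/N\Z$. For $t\in\Z/N\Z$, let $\tau_{k,t}:\R^d\to\R^d$ be the map that translates each $K_n$ onto $K_{t-n}$. It is a measure-preserving involution that maps each $K\in\cD_k$ onto itself.

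For a fixed $x\in K$, the $N$ points $\tau_{k,t}x$ lie one in each $K_n$. Therefore
\begin{equation}\label{eq:latin}
\fint_{Q_k(x)}u=\frac1N\sum_tu(\tau_{k,t}x)\qquad\text{if $u$ is constant on the cubes of $\cD_{k+L}$.}
\end{equation}
We define $V_{k,t}f:=(\Delta_kf)\circ\tau_{k,t}$.

\begin{lemma}[Reflections are martingale transforms]\label{lem:refl}
Let $Z$ be a finite set of integers that are congruent modulo $L$. For every $t$ and all signs $\varepsilon_k$, the operator $\sum_{k\in Z}\varepsilon_kV_{k,t}$ is a martingale transform.
\end{lemma}

\begin{proof}
The sets $K_n\cup K_{t-n}$, $K\in\cD_k$, form a partition $\cG_k$. Its averaging operator $G_k$ satisfies $2G_kf=P_{k+L}f+(P_{k+L}f)\circ\tau_{k,t}$. Since $(P_kf)\circ\tau_{k,t}=P_kf$, we get
\[
V_{k,t}=2G_k-P_{k+L}-P_k=(G_k-P_k)-(P_{k+L}-G_k).
\]
The two brackets are consecutive differences for the refining sequence of partitions $\dots,\cD_k,\cG_k,\cD_{k+L},\cG_{k+L},\dots$.
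\end{proof}

\section{Dyadic shifts are bounded}

We prove Theorem \ref{thm:shift}. It suffices to bound the sums over finitely many $k$. Indeed, the series terminates on the dense set of functions with finitely many nonzero $D_kf$.

Take $L:=i+1$ in Section \ref{sec:refl}. The operator $B_k:=P_{k+j+1}A_kD_{k+i}$ has the same form as $A_k$, with the kernel
\[
\tilde a_k(x,y):=\ave{a_k}_{Q_{k+j+1}(x)\times Q_{k+i+1}(y)}-\ave{a_k}_{Q_{k+j+1}(x)\times Q_{k+i}(y)} .
\]
This kernel is constant in $y$ on the cubes of $\cD_{k+L}$, and $\cR(\{\tilde a\})\le2\cR(\{a\})$. Let $M_{k,t}$ denote pointwise multiplication by $\tilde a_k(x,\tau_{k,t}x)$. Applying \eqref{eq:latin} to $y\mapsto\tilde a_k(x,y)\Delta_kf(y)$, we obtain
\begin{equation}\label{eq:factor}
D_{k+j}A_kD_{k+i}=D_{k+j}B_k\Delta_k=\frac1N\sum_tD_{k+j}M_{k,t}V_{k,t}.
\end{equation}

Fix $t$, and let $k$ run over a finite subset of one residue class modulo $L$. Since $\E\,\varepsilon_k\varepsilon_l=\delta_{kl}$,
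\[
\sum_kD_{k+j}M_{k,t}V_{k,t}f=\E\Big(\sum_k\varepsilon_kD_{k+j}\Big)\Big(\sum_l\varepsilon_lM_{l,t}V_{l,t}f\Big).
\]
We use in turn \eqref{eq:umd}, the $R$-bound at each point $x$, and Lemma \ref{lem:refl} with \eqref{eq:umd}:
\begin{align*}
\Big\|\sum_kD_{k+j}M_{k,t}V_{k,t}f\Big\|_p
&\le\beta_p(E)\Big(\E\Big\|\sum_k\varepsilon_kM_{k,t}V_{k,t}f\Big\|_p^p\Big)^{1/p}\\
&\le2\cR(\{a\})\beta_p(E)\Big(\E\Big\|\sum_k\varepsilon_kV_{k,t}f\Big\|_p^p\Big)^{1/p}\\
&\le2\cR(\{a\})\beta_p(E)^2\norm{f}_p .
\end{align*}
Averaging over $t$ and adding the $L$ residue classes gives the estimate with the factor $2(i+1)$. This already proves the theorem as stated in \cite{HH}.

For the factor $2(j+1)$, we reflect on the other side. Take $L:=j+1$ and $B_k:=D_{k+j}A_kP_{k+i+1}$, whose kernel $\tilde a_k$ is now constant in $x$ on the cubes of $\cD_{k+L}$. Let $M_{k,t}$ multiply by $\tilde a_k(\tau_{k,t}x,x)$. For $x\in K_n$, we have
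\[
(P_{k+L}M_{k,t}u)(\tau_{k,t}x)=\fint_{K_{t-n}}\tilde a_k(x,y)u(y)\ud y,
\]
and the average of this over $t$ is $B_ku(x)$. Apply $\Delta_k$, which fixes $B_ku$ and commutes with composition by $\tau_{k,t}$. It follows that
\[
D_{k+j}A_kD_{k+i}=B_kD_{k+i}=\frac1N\sum_tV_{k,t}M_{k,t}D_{k+i},
\]
and the same three estimates apply with the two martingale transforms interchanged. \qed

\section{Dyadic paraproducts are bounded}

We prove Theorem \ref{thm:para}, starting with bounded functions. Throughout this section, $C_b:=\beta_p(E)\beta_p(\cT)\norm{b}_{\BMO_p}$.

\begin{lemma}[Local estimate]\label{lem:local}
For $F\in\cD_l$ and $m\ge l$,
\[
\Big\|1_F\sum_{k=l}^mD_kb\,P_kf\Big\|_p\le C_b\norm{f}_\infty|F|^{1/p}.
\]
\end{lemma}

\begin{proof}
Replacing $b$ by $1_F(b-\ave{b}_F)$, we may omit the factor $1_F$ and assume that $\norm{b}_p\le\norm{b}_{\BMO_p}|F|^{1/p}$. Take $L:=1$ in Section \ref{sec:refl}. The function $V_{k,t}b=(D_kb)\circ\tau_{k,t}$ is constant on the cubes of $\cD_{k+1}$, and $\tau_{k,t}$ is an involution. Hence
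\[
V_{k,t}\big[(V_{k,t}b)f\big]=D_kb\,\big((P_{k+1}f)\circ\tau_{k,t}\big)-P_k\big[(V_{k,t}b)f\big].
\]
By \eqref{eq:latin}, the first term averages over $t$ to $D_kb\,P_kf$, and the second to $P_k[(P_kD_kb)f]=0$. With the martingale transforms $V^\varepsilon_t:=\sum_{k=l}^m\varepsilon_kV_{k,t}$, this gives
\begin{equation}\label{eq:paraid}
\sum_{k=l}^mD_kb\,P_kf=\frac1N\sum_t\E\,V^\varepsilon_t\big[(V^\varepsilon_tb)f\big].
\end{equation}
Apply \eqref{eq:umd} in $E$, take out $\norm{f}_\infty$, and apply \eqref{eq:umd} in $\cT$.
\end{proof}

Now let $f\in L^p(\R^d;E)$ and $g\in L^{p'}(\R^d;E^*)$. Consider the truncation
\[
\Pi^mf:=\sum_{|k|\le m}D_kb\,P_kf=\sum_{|k|\le m}\sum_{Q\in\cD_k}1_QD_kb\,\ave{f}_Q .
\]
For a cube $F$, let $\ch(F)$ consist of the maximal dyadic $F'\subsetneq F$ with $\ave{|f|}_{F'}>2\ave{|f|}_F$. Let $\cF$ be the family generated from $\cD_{-m}$ by iterating $\ch$. The sets $F^\circ:=F\setminus\bigcup\ch(F)$, $F\in\cF$, are disjoint, and $|F^\circ|\ge\frac12|F|$. For $h\in\{f,g\}$, put
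\[
h_F:=h1_{F^\circ}+\sum_{F'\in\ch(F)}\ave{h}_{F'}1_{F'} .
\]
By maximality and Lebesgue differentiation, $\norm{f_F}_\infty\le2^{d+1}\ave{|f|}_F$.

Assign each $Q$ in the sum to the smallest $F\in\cF$ that contains it. For such a pair, $f_F$ and $g_F$ have the same averages as $f$ and $g$ on the dyadic children of $Q$. On every other $Q\subseteq F$ in the sum, $g_F$ is constant. So the cubes assigned to $F\in\cD_l$ contribute exactly $\ave{g_F,\sum_{k=l}^mD_kb\,P_kf_F}$ to $\ave{g,\Pi^mf}$. Lemma \ref{lem:local} and H\"older's inequality yield
\[
|\ave{g,\Pi^mf}|\le2^{d+1}C_b\Big(\sum_F\ave{|f|}_F^p|F|\Big)^{1/p}\Big(\sum_F\norm{g_F}_{p'}^{p'}\Big)^{1/p'}.
\]
Since $|F|\le2|F^\circ|$, Doob's maximal inequality bounds the first sum by $2(p'\norm{f}_p)^p$. Likewise, the second sum is at most
\[
\norm{g}_{p'}^{p'}+\sum_F\ave{|g|}_F^{p'}|F|\le3(p\norm{g}_{p'})^{p'}.
\]
Thus $\norm{\Pi^mf}_p\le6\cdot2^dpp'C_b\norm{f}_p$.

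UMD spaces are reflexive, so the sequence $\Pi^mf$ has a weak cluster point $h$. Then $D_kh=D_kb\,P_kf$ for all $k$, and hence $\Pi^mf=(P_{m+1}-P_{-m})h\to h$ in $L^p$. \qed

\section{The dyadic representation theorem}

Let $\cB$ be the strongly closed convex hull of the four families in Definition \ref{def:CZ} and their negatives. Let $\gauge{u}:=\inf\{\lambda>0:u\in\lambda\cB\}$. By Section \ref{sec:R}, this quantity obeys the triangle inequality for sums and integrals. Moreover, any family of operators with $\gauge{u}\le\lambda$ has $R$-bound at most $\lambda C_T$. So we can estimate operators as if they were numbers. Implicit constants depend only on $d$ and $\alpha$, and $\omega$ is omitted from the notation.

\subsection{From the pairing to the shifts}
Let $\bar P_k:=\frac12(P_k+P_{k+1})$, so that
\[
P_{k+1}TP_{k+1}-P_kTP_k=\bar P_kTD_k+D_kT\bar P_k .
\]
The pairing $\ave{P_kg,TP_kf}$ tends to $\ave{g,Tf}$ as $k\to\infty$, and to $0$ as $k\to-\infty$. Hence
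\begin{equation}\label{eq:tele}
\ave{g,Tf}=\sum_k\big(\ave{g,\bar P_kTD_kf}+\ave{g,D_kT\bar P_kf}\big).
\end{equation}
Let $\phi_k^x$ and $\psi_k^x$ be the step functions with $\bar P_kf(x)=\int\phi_k^xf$ and $D_kf(x)=\int\psi_k^xf$. The two operators in \eqref{eq:tele} have the kernels
\[
u_k(x,y):=\ave{\phi_k^x,T\psi_k^y},\qquad u_k'(x,y):=\ave{\psi_k^x,T\phi_k^y}.
\]
The only estimate that we need about $T$ is the following, proved in Section \ref{sec:kernel}.

\begin{lemma}[Kernel estimate]\label{lem:kernel}
We have
\[
\gauge{u_k(x,y)}+\gauge{u_k'(x,y)}\lesssim2^{kd}(1+2^k|x-y|)^{-d-\alpha}.
\]
\end{lemma}

We treat the first half of \eqref{eq:tele} in three steps, and justify the rearrangements afterwards.

\emph{Step 1: the paraproduct.} We have $\int u_k(x,y)\ud x=\ave{1,T\psi_k^y}$, whose adjoint is $D_k(T^*1)(y)$. In the pairing $\ave{g,\bar P_kTD_kf}$, we may replace $g$ by $P_{k+1}g$ and $f$ by $D_kf$. Consequently,
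\[
\ave{g,\bar P_kTD_kf}=\ave{D_k(T^*1)\,P_kg,D_kf}+\Lambda_k,
\]
where
\[
\Lambda_k:=\iint\big\langle P_{k+1}g(x)-P_kg(y),\,u_k(x,y)D_kf(y)\big\rangle\ud x\ud y .
\]
The first terms add up to $\ave{\Pi_{T^*1}g,f}$.

\emph{Step 2: the weight.} The integrand of $\Lambda_k$ depends only on $(\omega_l)_{l>k}$. Let $\E_k$ denote the average over the other variables $(\omega_l)_{l\le k}$, and define
\[
W_k(x,y):=\sum_{n\ge0}2^{-n(d+\alpha)}1_{Q_{k-n}(y)}(x),\qquad w_k:=\E_kW_k .
\]
Write $Q_k(x)=Q_k(y)+2^{-k}z$ with $z\in\Z^d$. Then $|z_r|\le\rho:=1+2^k|x-y|$ for each coordinate $r$. Given $\cD_k$, the grid $\cD_{k-n}$ is uniformly distributed over its $2^{nd}$ possible positions. Hence
\[
\E_k1_{Q_{k-n}(y)}(x)=\prod_{r=1}^d(1-2^{-n}|z_r|)_+ .
\]
The term with $2\rho\le2^n<4\rho$ shows that $w_k(x,y)\ge2^{-d}(4\rho)^{-d-\alpha}$. By Lemma \ref{lem:kernel},
\[
v_k:=2^{-kd}u_k/w_k\qquad\text{satisfies}\qquad\gauge{v_k}\lesssim1 .
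\]
Substituting $u_k=\E_k(2^{kd}W_kv_k)$, we find that
\begin{equation}\label{eq:local}
\Lambda_k=\E_k\sum_{n\ge0}2^{-n\alpha}\int\fint_{Q_{k-n}(y)}\big\langle P_{k+1}g(x)-P_kg(y),\,v_k(x,y)D_kf(y)\big\rangle\ud x\ud y .
\end{equation}

\emph{Step 3: the shifts.} In \eqref{eq:local} we have $P_{k-n}g(x)=P_{k-n}g(y)$, so
\[
P_{k+1}g(x)-P_kg(y)=\sum_{j=0}^nD_{k-n+j}g(x)-\sum_{i=1}^nD_{k-i}g(y).
\]
Insert this into \eqref{eq:local}, take the full expectation $\E_\omega$, and sum over $k$. Each term gives a shift with the coefficient $\pm2^{-n\alpha}$, as follows.
\begin{itemize}
\item In the $j$th term of the first sum, put $l:=k-n$. We get $\ave{g,S^{jn}f}$ with the kernels $a_l=v_{l+n}$.
\item In the $i$th term of the second sum, put $l:=k-i$. Since $D_lg$ is constant on $Q_{l+1}(y)$,
\[
D_lg(y)=\fint_{Q_l(y)}2^d\,1_{Q_{l+1}(y)}(x)\,D_lg(x)\ud x .
\]
We get $\ave{g,S^{0i}f}$ with the kernels
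\[
a_l(x,y)=2^d\,1_{Q_{l+1}(y)}(x)\fint_{Q_{l+i-n}(y)}v_{l+i}(x',y)\ud x' .
\]
\end{itemize}
All these kernels satisfy $\gauge{a_l}\lesssim1$. A pair of parameters $(i,j)$ with $i\ge j$ arises once from the first sum, with $n=i$. If $j=0<i$, it also arises from the second sum, once for each $n\ge i$. Adding the kernels with their coefficients, we obtain one shift for each such pair, and its kernels satisfy
\[
\gauge{a_l}\lesssim\sum_{n\ge i}2^{-n\alpha}\lesssim2^{-\alpha\max\{i,j\}} .
\]

The second half of \eqref{eq:tele} is treated by the same steps, with $u_k'$ in place of $u_k$ and with $(x,g)$ and $(y,f)$ interchanged. It gives $\ave{g,\Pi_{T1}f}$ and shifts with $j\ge i$. Adding the two halves and normalizing the kernels gives the formula of Theorem \ref{thm:repr}.

\emph{Convergence.} All terms are measurable in $\omega$, because translation is continuous in $L^p$ and $L^{p'}$. For $h\in\{f,g\}$, we have
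\[
\norm{D_lh}_\infty\lesssim\min\{2^{-l}\norm{\nabla h}_\infty,\,2^{ld}\norm{h}_1\},
\]
and the right side is summable in $l$. The $k$th paraproduct term in Step 1 is $\lesssim C_T\norm{g}_1\norm{D_kf}_\infty$. If $\gauge{a_l}\le1$, then
\[
|\ave{g,D_{l+j}A_lD_{l+i}f}|\le2C_T\norm{D_{l+j}g}_\infty\norm{f}_1 .
\]
Since $\sum_n(n+1)2^{-n\alpha}<\infty$, all the series and integrals above converge absolutely, with bounds independent of $\omega$. This justifies the rearrangements. \qed

\subsection{Proof of the kernel estimate}\label{sec:kernel}
For two cubes $Q,Q'$ of the same generation,
\begin{equation}\label{eq:near}
\gauge{\ave{1_{Q'},T1_Q}}\lesssim|Q| .
\end{equation}
If $Q=Q'$, this is the weak boundedness property. Otherwise it follows from the kernel formula and $\int_{Q'}\int_Q|x-y|^{-d}\ud y\ud x\lesssim|Q|$. For adjacent cubes, the kernel formula is obtained by approximating from the inside.

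Each of $\phi_k^x$ and $\psi_k^y$ is a combination of $2^d$ indicators of cubes of $\cD_{k+1}$, with coefficients $\lesssim2^{kd}$. So \eqref{eq:near} gives $\gauge{u_k(x,y)}\lesssim2^{kd}$, which suffices if $|x-y|\le10\sqrt d\,2^{-k}$.

If $|x-y|>10\sqrt d\,2^{-k}$, we use $\int\psi_k^y=0$ to write
\[
u_k(x,y)=\iint\phi_k^x(x')\big(\kappa(x',y')-\kappa(x',y)\big)\psi_k^y(y')\ud y'\ud x' .
\]
On the support of the integrand, $|y'-y|\le\sqrt d\,2^{-k}$ and $|x'-y|\ge\frac9{10}|x-y|>2|y'-y|$. Also $\norm{\phi_k^x}_1=1$ and $\norm{\psi_k^y}_1\le2$. The H\"older condition gives $\gauge{u_k(x,y)}\lesssim2^{-k\alpha}|x-y|^{-d-\alpha}$, as required. The estimate of $u_k'$ is the same, with the other H\"older condition. \qed

\subsection{The $T1$ theorem}
To prove Corollary \ref{cor:T1}, estimate the terms of Theorem \ref{thm:repr} by Theorems \ref{thm:shift} and \ref{thm:para}. The series $\sum_{i,j}(i+1)2^{-\alpha\max\{i,j\}}$ converges. For $\Pi_{T^*1}$, Theorem \ref{thm:para} is applied on $L^{p'}(\R^d;E^*)$. Here we use the standard facts that $\beta_{p'}(E^*)=\beta_p(E)$, that the UMD property does not depend on $p$, and that the $\BMO_p$ and $\BMO_{p'}$ norms are equivalent. \qed

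\begin{remark}[A priori boundedness]\label{rem:apriori}
Suppose that $\ave{\psi,T\phi}$ is defined only for step functions on standard dyadic cubes. Assume the kernel formula for disjoint cubes, and the other hypotheses of Corollary \ref{cor:T1} for these step functions. Let $f$ and $g$ be step functions on $\cD_m^0$. As in \cite{GH}, freeze $\omega_l=0$ for $l>m$.

Then $P_mf=f$ and $P_mg=g$, and $\ave{P_kg,TP_kf}=O(2^{kd})$ by \eqref{eq:near}. So \eqref{eq:tele} holds with the sum over $k<m$. For these $k$, Step 2 uses only variables that have not been frozen. The proof therefore gives the bound of Corollary \ref{cor:T1} for $\ave{g,Tf}$, uniformly in $m$, and $T$ extends boundedly to $L^p(\R^d;E)$.
\end{remark}

\begin{remark}[Weak boundedness on one system]\label{rem:wbp}
In Definition \ref{def:CZ}, it is enough to test the standard dyadic cubes. Given $Q\in\cD^\omega$, let $I$ run over the maximal standard dyadic cubes in $Q$. Then
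\[
\ave{1_Q,T1_Q}=\sum_I\big(\ave{1_I,T1_I}+\ave{1_{Q\setminus I},T1_I}\big).
\]
If $I$ is $s$ generations smaller than $Q$, its term has $\gauge{\cdot}\lesssim(1+s)|I|$ by the size condition. Such cubes lie near $\partial Q$ and have total measure $\lesssim2^{-s}|Q|$. Hence $\gauge{\ave{1_Q,T1_Q}}\lesssim|Q|$.
\end{remark}

\end{document}
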